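\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\oK}{\overline K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\LM}{\operatorname{LM}}

\begin{document}

\title{Operator identities and addition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rota asked for a classification of the identities that a linear operator on an associative algebra can satisfy. In this paper we classify the irreducible bilinear identities of arbitrary operator degree. Such an identity is recorded by a polynomial $F(x,y,z)$. When all three variables occur, we prove that it holds for some nondegenerate operator if and only if $F$ is the addition theorem of an algebraic function on the additive group, the multiplicative group or an elliptic curve. Derivations, endomorphisms, Rota-Baxter operators and Reynolds operators come from fractional linear functions, and the elliptic curves give new families. We further treat reducible identities, list the homogeneous ones, and show that the classification covers the identities defined by convergent rewriting systems. The same list is obtained for Lie algebras.
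\end{abstract}

\maketitle

\noindent
{\bf Keywords:} Rota's classification problem, Rota-Baxter algebra, operator identity, addition theorem, algebraic group, elliptic function.

\section{Introduction}

Derivations, endomorphisms and integral operators are each characterized by one identity in two variables. Rota~\cite{Ro} asked for all identities that a linear operator on an algebra can satisfy. He expected that there are very few and that they can be completely classified. This paper confirms his expectation for irreducible bilinear identities, with no bound on the number of times the operator occurs. These identities turn out to be the algebraic addition theorems of Weierstrass.
\medskip

The example behind Rota's question is the {\bf Rota-Baxter identity}~\cite{Ba}
\begin{equation}
P(a)P(b)=P\big(P(a)b+aP(b)+\lambda ab\big).
\label{eq:RB}
\end{equation}
Ebrahimi-Fard and Guo~\cite{EG} showed that free nonunitary Rota-Baxter algebras have a basis of bracketed words in which the left hand side of Eq.~(\ref{eq:RB}) does not occur. They used this basis to construct the enveloping algebras of dendriform dialgebras and trialgebras.

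After early work of Freeman~\cite{Fr}, the existence of such a basis became the main test in Rota's problem. Identities with leading term $P(ab)$ were studied in~\cite{GSZ} and those with leading term $P(a)P(b)$ in~\cite{GGSZ}, with conjectural lists obtained by computer. Gao and Guo~\cite{GG} formulated the general problem in terms of convergent rewriting systems and Gr\"obner-Shirshov bases. See~\cite{GGZ} for a survey and~\cite{ZGG} for Lie algebras. Bremner and Elgendy~\cite{BE} and Bremner~\cite{Br} used a rank condition instead and classified, by computer algebra, homogeneous identities in which each term contains the operator at most three times. See also~\cite{WZG}. Each of these classifications fixes either the leading term or the operator degree.
\smallskip

We fix neither. To the identity
\begin{equation}
\sum_{i,j,k}c_{ijk}\,P^k\big(P^i(a)P^j(b)\big)=0
\label{eq:id}
\end{equation}
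we attach its symbol $F=\sum c_{ijk}x^iy^jz^k$. Every identity holds in an algebra with zero product, so some nondegeneracy must be required. We only ask that $P$ satisfy no nontrivial linear relation among the products $P^i(a)P^j(b)P^k(c)$. Section~\ref{sec:sym} reduces the existence of such an operator to a condition on two resultants (Proposition~\ref{pp:crit}).

Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:add}. Let $F$ be irreducible and involve all three variables. Then Eq.~(\ref{eq:id}) has a nondegenerate solution if and only if
$$F\big(\Phi(s),\Phi(t),\Phi(s+t)\big)=0$$
for a nonconstant algebraic function $\Phi$ of $t$, of $e^{\lambda t}$ or of $\wp(t)$. The Rota-Baxter identity is the case $\Phi(t)=\lambda/(e^{\lambda t}-1)$. The elliptic identities, such as Eq.~(\ref{eq:ell}) below, appear to be new. Theorem~\ref{thm:red} extends the description to all symbols that have no one-sided factor.

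Section~\ref{sec:spec} makes the result more explicit for special classes. Theorem~\ref{thm:hom} gives the finite list of irreducible homogeneous identities in each degree. Theorem~\ref{thm:ass} shows that, up to a rational substitution and a translation, the identities that are fully compatible with associativity come from the functions $t^n$, $e^{it}$, $\cos t$, $\wp$, $\wp'$, $\wp^2$ and $\wp^3$. Theorem~\ref{thm:conv} shows that every identity as in Theorem~\ref{thm:main} with a word basis like that of~\cite{EG} is an addition theorem. Theorem~\ref{thm:lie} treats Lie algebras.

We do not consider identities in three or more variables, identities containing $P(1)$, or identities containing both $ab$ and $ba$. The last restriction is empty for commutative algebras and for Lie algebras.
\smallskip

Several of our tools come from other subjects. Symbols in three variables were used by Bogoyavlenskij~\cite{Bog} for Nijenhuis and Haantjes tensors. The functions with an algebraic addition theorem were determined by Weierstrass and Phragm\'en~\cite{Ph}. Lemmas~\ref{lem:forms} and~\ref{lem:group} together amount to the one-dimensional case of Hrushovski's group configuration theorem~\cite{EH}; compare~\cite{ES}. We prove them directly, by a computation from web geometry~\cite{BB} and by using generalized Jacobians in the manner of~\cite{HI}. The symbols in Theorem~\ref{thm:ass} include the coset multivalued groups of Buchstaber~\cite{Bu}, whose two-valued case is classified in~\cite{BV} and the references there.
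\medskip

\noindent
{\bf Notations:}
The base field is $\CC$. Algebras are associative and not necessarily unitary, except in \S\ref{ss:lie}. We put $K=\CC(x_1,x_2,x_3)$ and fix an algebraic closure $\oK$. Independence of elements of $\oK$ means algebraic independence over $\CC$. The letter $G$ denotes a connected algebraic group of dimension one, written additively. So $G$ is $\Ga$, $\Gm$ or an elliptic curve.

\section{Symbols of operator identities}
\label{sec:sym}

\subsection{Admissible symbols}

The {\bf symbol} of the identity~(\ref{eq:id}) is $F=\sum c_{ijk}x^iy^jz^k\in\CC[x,y,z]$, taken up to a nonzero scalar. We then say that $P$ satisfies $F$ and call $(A,P)$ an {\bf $F$-algebra}. Multiplying $F$ by $x$, $y$ or $z$ corresponds to replacing $a$ by $P(a)$, replacing $b$ by $P(b)$, or applying $P$. So the symbols satisfied by one operator form an ideal. The classical examples follow. The last column is explained in \S\ref{ss:addthm}.
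\begin{center}
\begin{tabular}{l|c|c}
operator & symbol & $\Phi(t)$\\ \hline
derivation & $z-x-y$ & $t$\\
endomorphism & $z-xy$ & $e^t$\\
differential, weight $\lambda\neq0$ & $z-x-y-\lambda xy$ & $(e^{\lambda t}-1)/\lambda$\\
Rota-Baxter, weight $0$ & $xy-z(x+y)$ & $1/t$\\
Rota-Baxter, weight $\lambda\ne0$ & $xy-z(x+y+\lambda)$ & $\lambda/(e^{\lambda t}-1)$\\
modified Rota-Baxter, $\lambda\neq0$ & $xy-z(x+y)-\lambda$ & $\sqrt\lambda\,\cot t$\\
Reynolds & $xy-z(x+y-xy)$ & $1/(1+t)$\\
averaging & $y(z-x)$ & \\
Nijenhuis & $(z-x)(z-y)$ &
\end{tabular}
\end{center}
We call an irreducible symbol {\bf full} if it involves all of $x,y,z$, and {\bf one-sided} if it involves $z$ but omits $x$ or $y$.

\begin{defn}
Let $P$ be a linear operator on an algebra $A$.
\begin{enumerate}
\item $P$ is {\bf nondegenerate} if no identity $\sum d_{ijk}P^i(a)P^j(b)P^k(c)=0$ holds in $A$, where the scalars $d_{ijk}$ are not all zero.
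\item $P$ is {\bf transcendental} if no identity $\sum_i P^i(a)q_i=0$ holds in $A$, where the fixed elements $q_i\in\CC\oplus A$ are not all zero.
\item A nonzero symbol is {\bf admissible} if it is satisfied by a nondegenerate operator on some algebra.
\end{enumerate}
\end{defn}

A transcendental operator is nondegenerate, as one sees by applying the definition to $a$, then to $b$, then to $c$. Thus a symbol that is not admissible forces $P$ to satisfy a polynomial equation with coefficients in $\CC\oplus A$.

\subsection{Consequences in three variables}
\label{ss:three}

The free algebra with a linear operator $P$ has a basis of bracketed words. Put $S=\CC[x_1,x_2,x_3,w]$. We identify the words whose letters are $a,b,c$, in this order, with the monomials of $S[u]$ and $S[v]$ by
\begin{align*}
x_1^ix_2^jx_3^ku^dw^e&=P^e\big(P^d(P^i(a)P^j(b))\,P^k(c)\big),\\
x_1^ix_2^jx_3^kv^dw^e&=P^e\big(P^i(a)\,P^d(P^j(b)P^k(c))\big).
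\end{align*}
The two kinds of words agree exactly when $d=0$. So they span $S[u]+S[v]$, and $S[u]\cap S[v]=S$.

An instance of $F$ inside such a word has arguments with letters $(a,b)$, $(ab,c)$, $(b,c)$ or $(a,bc)$. Hence the corresponding part of the free $F$-algebra is $(S[u]+S[v])/(\fa_L+\fa_R)$, where
\begin{align*}
\fa_L&=\big(F(x_1,x_2,u),\,F(u,x_3,w)\big)\subseteq S[u],\\
\fa_R&=\big(F(x_2,x_3,v),\,F(x_1,v,w)\big)\subseteq S[v].
\end{align*}
Put $I_L=\fa_L\cap S$ and $I_R=\fa_R\cap S$.

\begin{defn}
A {\bf configuration} for $F$ is a triple $u,v,w\in\oK$ such that
\begin{equation}
F(x_1,x_2,u)=F(u,x_3,w)=F(x_2,x_3,v)=F(x_1,v,w)=0.
\label{eq:conf}
\end{equation}
\end{defn}

\begin{prop}
\label{pp:crit}
A nonzero symbol $F$ is admissible if and only if it has a configuration. This holds if and only if $F$ involves $z$ and the polynomials
\begin{equation}
\Res_u\big(F(x_1,x_2,u),F(u,x_3,w)\big),\qquad
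\Res_v\big(F(x_2,x_3,v),F(x_1,v,w)\big)
\label{eq:res}
\end{equation}
in $w$ have a common root in $\oK$.
\end{prop}

\begin{proof}
Suppose $g\in S$ equals $\ell+r$ with $\ell\in\fa_L$ and $r\in\fa_R$. Then $\ell=g-r$ lies in $S[u]\cap S[v]=S$. So $S\cap(\fa_L+\fa_R)=I_L+I_R$. A relation among the generators of the free $F$-algebra is an identity of all $F$-algebras. Hence $F$ is admissible if and only if $I_L+I_R$ meets $\CC[x_1,x_2,x_3]$ only in $0$, that is, if and only if $I_L$ and $I_R$ have a common zero $w\in\oK$.

The ring $K[u,w]/(\fa_L)$ is integral over its subring $K[w]/(I_L)$, since $F(x_1,x_2,u)$ is a nonzero polynomial in $u$ over $K$. So $w$ is a zero of $I_L$ if and only if the first two equations in~(\ref{eq:conf}) have a solution $u$. The same holds for $I_R$ and $v$. This proves the first statement. For the second, note that the first resultant is, up to a factor in $K^\times$, the product of the $F(u,x_3,w)$ over the roots $u$ of $F(x_1,x_2,u)$, and similarly for the other one.
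\end{proof}

For a full symbol $F$ and independent $p,q\in\oK$, let $p*q$ be the set of roots of $F(p,q,z)$. If $r\in p*q$, then $(p,q,r)$ is a generic point of the surface $F=0$. So any two of $p,q,r$ are independent.

\begin{lemma}
\label{lem:princ}
Let $F$ be full. Then $I_L=(m_L)$ and $I_R=(m_R)$, where $m_L$ and $m_R$ are primitive polynomials in $w$ over $\CC[x_1,x_2,x_3]$. They have simple roots, forming the sets $(x_1*x_2)*x_3$ and $x_1*(x_2*x_3)$.
\end{lemma}

\begin{proof}
We have $S[u]/\fa_L=D\otimes_{\CC[u]}D'$, where $D=\CC[x_1,x_2,u]/(F)$ and $D'=\CC[u,x_3,w]/(F)$. The domain $D$ contains $\CC[u]$ and so is flat over it. The domain $D'$ contains $\CC[u,x_3]$ and so is a directed union of submodules of free $\CC[u,x_3]$-modules. Hence $S[u]/\fa_L$ is a directed union of submodules of free $D[x_3]$-modules. It is therefore torsion free over $\CC[x_1,x_2,x_3]$. Thus $I_L=S\cap I_LK[w]$, which is generated by a primitive polynomial by Gauss' lemma.

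The ring $K[u,w]/(\fa_L)$ is reduced, since $F(p,q,z)$ has simple roots for independent $p,q$. So the roots of $m_L$ are simple, and they were found in the previous proof. The case of $I_R$ is symmetric.
\end{proof}

\section{Admissible identities and addition theorems}
\label{sec:add}

\subsection{Addition theorems}
\label{ss:addthm}

An {\bf algebraic function on $G$} is a pair $(\psi,\varphi)$, where $\psi:C\to G$ is a finite morphism from a smooth irreducible curve and $\varphi$ is a nonconstant rational function on $C$. Its values at a point $g$ are the $\varphi(p)$ with $\psi(p)=g$. Writing $G=\CC/\Lambda$, we can regard it as a multivalued function $\Phi(t)$ of a complex variable. This is an algebraic function of $t$, of $e^{\lambda t}$ or of $\wp(t)$.

We call $(\psi,\varphi)$ {\bf primitive} if $\psi$ does not factor through an isogeny $G'\to G$ of degree greater than one. The connected finite unramified coverings of $G$ are the isogenies. So it is equivalent that $\pi_1(C^\circ)\to\pi_1(G)=\Lambda$ is surjective for one, and then every, nonempty Zariski open set $C^\circ\subseteq C$.

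\begin{lemma}
\label{lem:irr}
If $(\psi,\varphi)$ is primitive, then the surface
$$\Sigma=\{(p,q,r)\in C^3\mid \psi(p)+\psi(q)=\psi(r)\}$$
is irreducible.
\end{lemma}

\begin{proof}
The map $(\psi(p),\psi(q)):\Sigma\to G^2$ is a base change of $C^3\to G^3$. So it is finite and flat, and every component of $\Sigma$ dominates $G^2$. Let $T\subseteq G$ be the set of branch values of $\psi$, let $U=G\setminus T$ and let $B=\{(g,h)\mid g,h,g+h\in U\}$. It suffices to show that the unramified covering of $B$ given by $\Sigma$ is connected. Its fiber is a product of three fibers of $\psi$, on which $\pi_1(B)$ acts through a homomorphism $\pi_1(B)\to\pi_1(U)^3$.

Each of the three components of this homomorphism is surjective, since in suitable coordinates $B$ is Zariski open in $U\times G$. Let $N$ be the kernel of $\pi_1(U)\to\pi_1(G)$. It is normally generated by small loops around the points $\tau\in T$. A small loop around a general point of the divisor $g=\tau$ maps to such a loop in the first factor and to the identity in the other two. The same applies to the divisors $h=\tau$ and $g+h=\tau$. Hence the image of $\pi_1(B)$ contains $N^3$. By primitivity, $N$ is transitive on a fiber of $\psi$. So $\pi_1(B)$ is transitive on the fiber of $\Sigma$.
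\end{proof}

\begin{defn}
The {\bf addition theorem} of a primitive algebraic function $(\psi,\varphi)$ is the irreducible polynomial $F$ such that $F(\varphi(p),\varphi(q),\varphi(r))=0$ on $\Sigma$.
\end{defn}

Any two of $\varphi(p),\varphi(q),\varphi(r)$ are independent on $\Sigma$. So $F$ exists and is full, and it is symmetric in $x$ and $y$ up to a scalar. It satisfies $F(\Phi(s),\Phi(t),\Phi(s+t))=0$ for all choices of branches. The first seven symbols in the table are the addition theorems of the functions listed there. In each of them $\psi$ is the identity and $\varphi$ is a fractional linear function on $\Ga$ or $\Gm$.

\begin{exam}
The addition theorem of the Weierstrass function $\wp$ with invariants $g_2,g_3$ is
$$\big(xy+yz+zx+\tfrac14g_2\big)^2-(x+y+z)(4xyz-g_3).$$
It is the symbol of the identity
\begin{equation}
\begin{split}
&P^2\big(P^2(a)b-2P(a)P(b)+aP^2(b)\big)-2P\big(P^2(a)P(b)+P(a)P^2(b)\big)\\
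&\quad+P^2(a)P^2(b)+\tfrac12g_2\big(P(P(a)b)+P(aP(b))+P(a)P(b)\big)\\
&\quad+g_3\big(P(ab)+P(a)b+aP(b)\big)+\tfrac1{16}g_2^2\,ab=0.
\end{split}
\label{eq:ell}
\end{equation}
It holds for $P(X^n)=\wp(n\tau)X^n$ on $X\CC[X]$, where $\tau$ is not a torsion point. In the limit $g_2=g_3=0$ it holds for the square of every Rota-Baxter operator of weight zero.
\end{exam}

\subsection{The classification}

We can now state the main result.

\begin{theorem}
\label{thm:main}
For a full symbol $F$, the following are equivalent.
\begin{enumerate}
\item\label{it:adm} $F$ is satisfied by a nondegenerate operator on some algebra.
\item\label{it:res} The resultants~(\ref{eq:res}) have a common factor of positive degree in $w$.
\item\label{it:add} $F$ is the addition theorem of a primitive algebraic function on $\Ga$, on $\Gm$ or on an elliptic curve.
\item\label{it:diag} $F$ is satisfied by a transcendental operator on $X\CC[X]$ that is diagonal in the basis of monomials.
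\end{enumerate}
\end{theorem}

For reducible symbols, a single group still suffices, but several functions are needed.

\begin{theorem}
\label{thm:red}
Let $F$ be a nonzero symbol with no one-sided factor. Then $F$ is admissible if and only if there are a group $G$, independent generic points $g_1,g_2,g_3\in G(\oK)$, and six algebraic functions on $G$ that have values $y_1,y_2,y_3,u,v,w$ at
$$g_1,\quad g_2,\quad g_3,\quad g_1+g_2,\quad g_2+g_3,\quad g_1+g_2+g_3,$$
respectively, with
$$F(y_1,y_2,u)=F(u,y_3,w)=F(y_2,y_3,v)=F(y_1,v,w)=0.$$
\end{theorem}

Both theorems are proved in \S\ref{ss:proof}.

\begin{remark}
An irreducible symbol that is not full either omits $z$ or is one-sided. In the first case it is not admissible. Suppose that a one-sided symbol $F(x,z)$ holds on a unitary algebra. Taking $b=1$ gives $F(P,P)=0$. So $P$ is degenerate unless $F=z-x$. Thus an irreducible identity of a nondegenerate operator on a unitary algebra is $P(ab)=P(a)b$, or $P(ab)=aP(b)$, or an addition theorem. In general, admissibility of a symbol with one-sided factors is decided by Proposition~\ref{pp:crit}, but we give no list of such symbols.
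\end{remark}

\begin{exam}
The six functions in Theorem~\ref{thm:red} cannot always be taken equal. Let $\zeta$ be a primitive cube root of unity. The algebra $\CC\times\CC$ has the basis $e_1=(\zeta,\zeta^2)$, $e_2=(\zeta^2,\zeta)$, with $e_1^2=e_2$ and $e_2^2=e_1$. On $(\CC\times\CC)\otimes X\CC[X]$ put $P(e_iX^n)=i\,n\,e_iX^n$ for $i=1,2$. This operator is transcendental. It satisfies the product of the six symbols $z/k-x/i-y/j$, where $i,j,k\in\{1,2\}$ are not all equal. None of these factors is admissible, since $z-\alpha x-\beta y$ with $\alpha\beta\ne0$ has a configuration only if $\alpha=\beta=1$.
\end{exam}

\subsection{The proofs of Theorems~\ref{thm:main} and~\ref{thm:red}}
\label{ss:proof}

We work with K\"ahler differentials of $\oK$ over $\CC$. Elements of $\oK$ are independent if and only if their differentials are linearly independent. For $t\in\oK\setminus\CC$, a {\bf form in $t$} is a differential $f\,dt$, where $f\neq0$ is algebraic over $\CC(t)$. Such a form is closed. A form $f\,dt$ in $t$ and a form $f'dt'$ in $t'$ are {\bf conjugate} if there is an isomorphism $\CC(t,f)\to\CC(t',f')$ over $\CC$ with $t\mapsto t'$ and $f\mapsto f'$. We write $[\omega]$ for the conjugacy class of $\omega$. The group $\CC^\times$ acts on these classes by scaling.

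A {\bf triangle} is a dependent triple $(p,q,r)$ in $\oK$ any two of whose entries are independent. An {\bf abelian relation} on it is an equation $\alpha+\beta=\gamma$, where $\alpha,\beta,\gamma$ are forms in $p,q,r$.

\begin{lemma}
\label{lem:uniq}
Two abelian relations on the same triangle differ by a factor in $\CC^\times$.
\end{lemma}

\begin{proof}
The linear relations among $dp,dq,dr$ form a space of dimension one over $\oK$. So the two relations differ by a factor in $\oK^\times$. It is algebraic over both $\CC(p)$ and $\CC(q)$, and hence is constant.
\end{proof}

Let $F$ have no one-sided factor and let $u,v,w$ be a configuration for $F$. Since $x_1,x_2$ are independent, $(x_1,x_2,u)$ is a generic zero of a factor of $F$ that involves $z$. This factor is full. So $(x_1,x_2,u)$ is a triangle, and $u,x_3$ are independent. Repeating the argument shows that
\begin{equation}
(x_1,x_2,u),\quad (u,x_3,w),\quad (x_2,x_3,v),\quad (x_1,v,w)
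\label{eq:tri}
\end{equation}
are all triangles. We keep this configuration in the next three lemmas.

\begin{lemma}
\label{lem:forms}
There are forms $\omega_1,\omega_2,\omega_3$ in $x_1,x_2,x_3$ such that
$$\omega_u=\omega_1+\omega_2,\qquad \omega_v=\omega_2+\omega_3,\qquad \omega_w=\omega_1+\omega_2+\omega_3$$
are forms in $u$, $v$ and $w$, respectively.
\end{lemma}

\begin{proof}
Let $K_i$ and $K_{ij}$ be the algebraic closures of $\CC(x_i)$ and $\CC(x_i,x_j)$ in $\oK$, and let $\partial_i=\partial/\partial x_i$. The differential $dw$ is a combination with nonzero coefficients of $du$ and $dx_3$, and also of $dx_1$ and $dv$. Hence $\partial_2w\ne0$ and
$$\theta:=\frac{dw}{\partial_2w}=r\,dx_1+dx_2+s\,dx_3,\qquad
r=\frac{\partial_1u}{\partial_2u}\in K_{12}^\times,\quad s=\frac{\partial_3v}{\partial_2v}\in K_{23}^\times.$$
As $\theta$ is a multiple of $dw$, we have
$$0=\theta\wedge d\theta=(r\,\partial_2s-s\,\partial_2r)\,dx_1\wedge dx_2\wedge dx_3.$$
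So $\ell:=\partial_2r/r=\partial_2s/s$ lies in $K_{12}\cap K_{23}=K_2$.

Let $r$ have degree $n$ over $K_2(x_1)$ and let $R\in K_2(x_1)$ be its norm. The derivation $\partial_2$ commutes with the automorphisms of $K_{12}$ over $K_2(x_1)$. So $\partial_2R/R=n\ell$. Write $R$ as $R_0\in K_2^\times$ times a quotient of monic polynomials in $x_1$. Letting $x_1$ tend to infinity gives $\partial_2R_0/R_0=n\ell$. Put $f=R_0^{-1/n}\in K_2$. Then $\partial_2(fr)=\partial_2(fs)=0$, so $fr\in K_1$ and $fs\in K_3$. Define
$$\omega_1=fr\,dx_1,\qquad \omega_2=f\,dx_2,\qquad \omega_3=fs\,dx_3.$$
Then $\omega_1+\omega_2=h\,du$ for some $h\in\oK^\times$. This differential is closed, so $dh\wedge du=0$ and $h$ is algebraic over $\CC(u)$. The same argument applies to $v$ and $w$.
\end{proof}

Let $t$ run through $x_1,x_2,x_3,u,v,w$, where the index $x_i$ is abbreviated to $i$. Write $\omega_t=f_t\,dt$ and let $C_t$ be the smooth projective curve with function field $\CC(t,f_t)$. It comes with a generic point $p_t\in C_t(\oK)$ and a rational differential, again denoted by $\omega_t$.

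\begin{lemma}
\label{lem:group}
There are a group $G$, an invariant form $\omega_G$ on $G$ and rational maps $\psi_t$ from $C_t$ to $G$ with $\psi_t^*\omega_G=\omega_t$, such that the points $g_t=\psi_t(p_t)$ satisfy
$$g_u=g_1+g_2,\qquad g_v=g_2+g_3,\qquad g_w=g_1+g_2+g_3.$$
\end{lemma}

\begin{proof}
We use Rosenlicht's theorem~\cite[Ch.~V, no.~10, Prop.~5]{Se}: every rational differential on a smooth projective curve is the pull-back of an invariant form under a rational map to a connected commutative algebraic group, namely a generalized Jacobian. Let $J$ be the product of the six groups so obtained, and let $\eta$ be the sum of the six invariant forms.

Let $Y$ be a smooth irreducible variety whose function field is generated by all $t$ and $f_t$. After shrinking $Y$, we get morphisms $j_t:Y\to J$ that factor through $C_t$ and satisfy $j_t^*\eta=\omega_t$. After translations, they all vanish at one point of $Y$. By Lemma~\ref{lem:forms}, $\eta$ pulls back to zero under
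$$j_1+j_2-j_u,\qquad j_2+j_3-j_v,\qquad j_1+j_2+j_3-j_w.$$
The images of these three maps generate a closed connected subgroup $N$. Moreover $N$ is the image of a power of $Y$ under a sum of these maps and their negatives~\cite[Prop.~2.2]{Bo}. The pull-back of $\eta$ under this sum is zero. So $\eta$ vanishes on $N$ and descends to $J/N$.

Let $\psi_t$ be the induced rational map from $C_t$ to $J/N$, and let $Z_t$ be the closure of its image. The three required equations hold in $J/N$. Since $\omega_t\ne0$, each $Z_t$ is an irreducible curve, and it contains $0$. Since $x_1,x_2$ are independent, $Z_1+Z_2\subseteq Z_u$. Hence $Z_1=Z_2=Z_u$. This curve $G$ satisfies $g+G=G$ for all $g\in G$, so it is a subgroup. In the same way $Z_2=Z_3=Z_v$. Then $Z_w=G$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
If $F$ is admissible, it has a configuration by Proposition~\ref{pp:crit}. Apply Lemma~\ref{lem:group} and replace $C_t$ by the normalization of $G$ in $\CC(C_t)$. Then the pairs $(\psi_t,t)$ are the required algebraic functions, with $y_i=x_i$. Conversely, given such functions, $y_1,y_2,y_3$ are independent. So an automorphism of $\oK$ sends them to $x_1,x_2,x_3$, and it sends $u,v,w$ to a configuration.
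\end{proof}

The next lemma is the step that uses irreducibility.

\begin{lemma}
\label{lem:conj}
If $F$ is full, then $\omega_1$, $\omega_2$ and $\omega_u$ are conjugate.
\end{lemma}

\begin{proof}
The four triangles~(\ref{eq:tri}) are generic points of the same surface. So the first is carried to each of the others by an isomorphism between the algebraic closures of the fields that they generate. This transports the relation $\omega_1+\omega_2=\omega_u$. Lemma~\ref{lem:forms} gives an abelian relation on each triangle. By Lemma~\ref{lem:uniq} there are $\lambda,\mu,\nu\in\CC^\times$ with
\begin{align*}
([\omega_u],[\omega_3],[\omega_w])&=\lambda\,([\omega_1],[\omega_2],[\omega_u]),\\
([\omega_2],[\omega_3],[\omega_v])&=\mu\,([\omega_1],[\omega_2],[\omega_u]),\\
([\omega_1],[\omega_v],[\omega_w])&=\nu\,([\omega_1],[\omega_2],[\omega_u]).
\end{align*}
All six classes therefore lie in one orbit of the abelian group $\CC^\times$, and so have the same stabilizer $H$. The first entry of the last line gives $\nu\in H$. The two expressions for $[\omega_w]$ then give $\lambda\in H$, and those for $[\omega_3]$ give $\mu\in H$. Hence $[\omega_u]=\lambda[\omega_1]=[\omega_1]$ and $[\omega_2]=\mu[\omega_1]=[\omega_1]$.
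\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(\ref{it:adm}) and (\ref{it:res}) are equivalent by Proposition~\ref{pp:crit}, and (\ref{it:diag}) implies (\ref{it:adm}).

(\ref{it:adm})$\Rightarrow$(\ref{it:add}). Take a configuration. By Lemma~\ref{lem:conj}, we can identify $C_1$, $C_2$ and $C_u$ with one curve $C$ so that $x_1,x_2,u$ become one function $\varphi$ and $\omega_1,\omega_2,\omega_u$ become one differential $\eta$. The maps $\psi_1,\psi_2,\psi_u$ of Lemma~\ref{lem:group} all pull $\omega_G$ back to $\eta$. So they differ by constants, and
$$\psi_1(p_1)+\psi_1(p_2)=\psi_1(p_u)+e$$
for some $e\in G(\CC)$. Then $\psi=\psi_1-e$ satisfies
\begin{equation}
\psi(p_1)+\psi(p_2)=\psi(p_u).
\label{eq:sum}
\end{equation}
Replace $C$ by the normalization of $G$ in $\CC(C)$, so that $\psi$ is finite.

Suppose $\psi=\iota\circ\psi'$ for an isogeny $\iota:G'\to G$ of degree greater than one. Then $\psi'(p_1)+\psi'(p_2)-\psi'(p_u)$ lies in $\ker\iota$ and so is constant. Hence a translate of $\psi'$ again satisfies Eq.~(\ref{eq:sum}), and it has smaller degree. We may therefore assume that $(\psi,\varphi)$ is primitive. Now $(p_1,p_2,p_u)$ is a point of $\Sigma$ lying over the generic point $(x_1,x_2,u)$ of $F=0$. So $F$ is the addition theorem of $(\psi,\varphi)$.

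We note for later use that this function is {\bf reduced}, in the sense that
\begin{equation}
\CC(C)=\CC(\varphi,f),\qquad\text{where } \eta=\psi^*\omega_G=f\,d\varphi.
\label{eq:reduced}
\end{equation}

(\ref{it:add})$\Rightarrow$(\ref{it:diag}). Choose $g\in G(\CC)$ such that the points $ng$, $n\geq1$, are distinct and are not images of poles of $\varphi$. This excludes only countably many $g$. Choose $q_n\in\psi^{-1}(ng)$ and put $\lambda_n=\varphi(q_n)$. Then $(q_m,q_n,q_{m+n})\in\Sigma$, so $F(\lambda_m,\lambda_n,\lambda_{m+n})=0$. This says that $P(X^n)=\lambda_nX^n$ satisfies $F$.

The $q_n$ are distinct, so $\lambda_n$ takes infinitely many values. If $\sum_iP^i(a)h_i=0$ for all $a$, with $h_i\in\CC[X]$, then $\sum_i\lambda_n^ih_i=0$ for all $n$. Hence all $h_i$ vanish, and $P$ is transcendental.
\end{proof}

\section{Special classes of identities}
\label{sec:spec}

\subsection{Homogeneous identities}

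We first consider the setting of~\cite{BE,Br}, in which every term contains $P$ the same number of times. Let $p,q\geq1$ be coprime and let $s=\pm p/q$. Let $F_s$ be the addition theorem of the function $\psi(\xi)=\xi^p$, $\varphi(\xi)=\xi^{\pm q}$ on $\Ga$. It is the irreducible polynomial equation obtained from
$$z^s=x^s+y^s.$$

\begin{theorem}
\label{thm:hom}
The admissible full homogeneous symbols are the $F_s$, where $s$ is a nonzero rational number. They are distinct, and $F_s$ has degree $pq$ if $s>0$ and degree $2pq$ if $s<0$.
\end{theorem}

Thus the number of them in degree $m$ is $2^{\nu(m)}$ for odd $m$ and $2^{\nu(m)}+2^{\nu(m/2)}$ for even $m$, where $\nu(m)$ is the number of primes dividing $m$. In degree two they are the Rota-Baxter identity of weight zero, the identity saying that $P^2$ is a derivation, and the identity satisfied by the square of a derivation.

\begin{proof}
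Let $F$ be admissible, full and homogeneous. By Lemmas~\ref{lem:forms} and~\ref{lem:conj}, its generic point $(x,y,z)$ carries an abelian relation
$$\theta_1\,dx/x+\theta_2\,dy/y=\theta_3\,dz/z$$
whose three forms are conjugate. The Euler vector field is tangent to the cone $F=0$, and contraction with it gives $\theta_1+\theta_2=\theta_3$. So $d\theta_1+d\theta_2=d\theta_3$. As in Lemma~\ref{lem:uniq}, this relation is a constant multiple of the first one, say by $s\in\CC$. Thus $d\theta_1=s\,\theta_1\,dx/x$. Since $\theta_1$ is algebraic and nonzero, $s$ is rational and $\theta_1=cx^s$ with $c\ne0$. By conjugacy, $\theta_2=cy^s$ and $\theta_3=cz^s$ for suitable branches. The equation $\theta_1+\theta_2=\theta_3$ now excludes $s=0$ and shows that $F=F_s$.

The $F_s$ are admissible by Theorem~\ref{thm:main} and distinct by Lemma~\ref{lem:uniq}. For $s>0$, the plane curve $F_s=0$ is the image of the Fermat curve of degree $p$ under the $q$-th power map. This map is generically injective on the Fermat curve because $p$ and $q$ are coprime. So the image has degree $pq$. It avoids the three coordinate vertices, so inverting the coordinates doubles its degree. This gives the degree of $F_{-s}$.
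\end{proof}

\subsection{Associative symbols}

The ideals $I_L$ and $I_R$ of \S\ref{ss:three} consist of the relations that $F$ imposes on $(ab)c$ and on $a(bc)$ before these two products are identified. We call a full symbol {\bf associative} if $I_L=I_R$, so that the identification imposes nothing new on either product. By Lemma~\ref{lem:princ}, this means that
$$(x_1*x_2)*x_3=x_1*(x_2*x_3).$$
An associative symbol has a configuration and so is admissible.

Consider the following functions $\vartheta$ on $G=\CC/\Lambda$. Each generates the function field of the quotient of $G$ by a cyclic group of automorphisms of order $n$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
$\Lambda$ & $0$ & $2\pi\ZZ$ & $2\pi\ZZ$ & any lattice & hexagonal & square & hexagonal\\ \hline
$\vartheta$ & $t^n$ & $e^{it}$ & $\cos t$ & $\wp$ & $\wp'$ & $\wp^2$ & $\wp^3$\\
$n$ & any & $1$ & $2$ & $2$ & $3$ & $4$ & $6$
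\end{tabular}
\end{center}
These are all such quotients, except for an elliptic curve with $n=1$.

\begin{theorem}
\label{thm:ass}
A full symbol is associative if and only if it is the addition theorem of a primitive algebraic function $\Phi$ such that
\begin{equation}
\rho(\Phi(t))=\vartheta(t+\kappa),
\label{eq:rho}
\end{equation}
where $\rho$ is a rational function, $\kappa$ is a constant and $\vartheta$ is in the table above.
\end{theorem}

\begin{proof}
Both conditions imply that the symbol $F$ is admissible. So $F$ is the addition theorem of a reduced primitive function $(\psi,\varphi)$, and we use the notation of Eq.~(\ref{eq:reduced}). We show that both conditions are equivalent to
\begin{equation}
f^n\in\CC(\varphi)\quad\text{for some } n\geq1.
\label{eq:kummer}
\end{equation}

Suppose that $F$ is associative. Let $u\in x_1*x_2$, and let $\alpha+\beta=\gamma$ be an abelian relation on $(x_1,x_2,u)$ whose three forms are conjugate to $\eta$. Let $\gamma'$ be any form in $u$ that is conjugate to $\gamma$, and hence to $\alpha$. There is an embedding of $K_{12}$ in $\oK$ with $x_1\mapsto u$, $x_2\mapsto x_3$ and $\alpha\mapsto\gamma'$. It sends $u$ to some $w\in u*x_3$, and it gives an abelian relation on $(u,x_3,w)$ with first term $\gamma'$. By associativity, $u$ and $w$ are part of a configuration. By Lemmas~\ref{lem:forms} and~\ref{lem:uniq}, both $\gamma$ and $\gamma'$ are constant multiples of $\omega_u$. So every conjugate of $f$ over $\CC(\varphi)$ is a constant multiple of $f$. Taking the norm gives~(\ref{eq:kummer}).

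Suppose that Eq.~(\ref{eq:rho}) holds. The function $(dt/d\vartheta)^n$ on $G$ is invariant under the cyclic group and so is rational in $\vartheta$. Hence $(dt/d\Phi)^n$ is rational in $\Phi$. The form $dt$ gives an abelian relation on the generic point of $F=0$. So~(\ref{eq:kummer}) follows from Lemma~\ref{lem:uniq}.

Conversely, assume~(\ref{eq:kummer}) with $n$ minimal. Then $\CC(C)$ is a cyclic extension of $\CC(\varphi)$. Its Galois group has a generator $\sigma$ with $\sigma^*\eta=\zeta\eta$, where $\zeta$ is a primitive $n$-th root of unity. Write $G=\CC/\Lambda$ with $\omega_G=dt$, and choose a nonempty Zariski open set $C^\circ\subseteq C$ on which $\sigma$ acts. By primitivity, $\Lambda$ is the group of periods of $\eta$ on $C^\circ$. Hence $\zeta\Lambda=\Lambda$, and $\zeta$ is an automorphism of $G$. The map $\psi\circ\sigma-\zeta\psi$ has zero differential, so
\begin{equation}
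\psi\circ\sigma=\zeta\psi+e\qquad\text{for some } e\in G(\CC).
\label{eq:aff}
\end{equation}

If $n=1$, then $C$ is rational. So $G$ is not elliptic, and $\psi$ is a rational function of $\varphi$. If $n>1$, choose $\kappa$ with $(\zeta-1)\kappa=e$. Then $(\psi+\kappa)\circ\sigma=\zeta(\psi+\kappa)$. So $\vartheta(\psi+\kappa)$ is invariant under $\sigma$ and lies in $\CC(\varphi)$. In both cases we get Eq.~(\ref{eq:rho}), after rescaling $t$.

It remains to prove associativity. Let $u\in x_1*x_2$ and $w\in u*x_3$. Generic points of $F=0$ lift to $\Sigma$, and $\sigma$ is transitive on the fiber of $\varphi$ over $u$. So there are points $p_1,p_2,p_3,p_u,p_w$ of $C$ over $x_1,x_2,x_3,u,w$ and a power $\tau$ of $\sigma$ with
$$\psi(p_1)+\psi(p_2)=\psi(p_u),\qquad \psi(\tau p_u)+\psi(p_3)=\psi(p_w).$$
By Eq.~(\ref{eq:aff}), $\psi\circ\tau=h\circ\psi$, where $h(g+g')=h(g)+h(g')-h(0)$. Choose $p_v$ with $\psi(p_v)=\psi(p_2)+\psi(\tau^{-1}p_3)$. Then $v=\varphi(p_v)$ lies in $x_2*x_3$, and
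$$\psi(\tau p_1)+\psi(\tau p_v)=h\psi(p_1)+h\psi(p_2)-h(0)+\psi(p_3)=\psi(p_w).$$
So $w\in x_1*v$. This gives $(x_1*x_2)*x_3\subseteq x_1*(x_2*x_3)$. Since $*$ is commutative, exchanging $x_1$ and $x_3$ gives the other inclusion.
\end{proof}

\subsection{Identities with a basis of words}

Mark one term $x^iy^jz^k$ of $F$. A {\bf step} replaces a subword $P^k(P^i(U)P^j(V))$ of a bracketed word, where $U$ and $V$ are nonempty words, by the subword given by another term of $F$. Words without such a subword are {\bf normal}.

We call $F$ {\bf convergent} if a term can be marked so that there is no infinite sequence of steps and the normal words form a basis of the free $F$-algebra on any set. The Rota-Baxter identity with the term $xy$ marked is the basic example~\cite[\S2]{EG}. By the Composition-Diamond lemma, $F$ is convergent whenever its instances form a Gr\"obner-Shirshov basis with the marked term leading. This is the nonunitary form of the condition in~\cite{GG}.

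\begin{theorem}
\label{thm:conv}
Every convergent full symbol is an addition theorem.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $F$ is admissible. If $k\geq1$, then all words $P^l(a)P^m(b)P^n(c)$ are normal, and we are done. So let $k=0$. Then $(i,j)\neq(0,0)$, since otherwise steps could be repeated forever. By symmetry we may assume that $i\geq1$.

We use the notation of \S\ref{ss:three}. A step among the words in $a,b,c$ is an $L$-step or an $R$-step according as it comes from $\fa_L$ or from $\fa_R$. For monomials $m,m'$ of $S$, write $m\succ m'$ if a nonempty sequence of steps leads from $m$ to $m'$. This relation is transitive and irreflexive, and it is preserved under multiplication by monomials of $S$. So the exponent vectors of the quotients $m/m'$ with $m\succ m'$ form a subsemigroup of $\ZZ^4$ without $0$. Such a subsemigroup lies in the positive cone of a total group order on $\ZZ^4$. Let $\LM$ denote the leading monomial for this order. It is multiplicative.

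The $L$-steps form a terminating rewriting system on $S[u]$ with two rules. Their left hand sides $x_1^ix_2^j$ and $u^ix_3^j$ are coprime. By the diamond lemma~\cite{Be}, every element of $\fa_L$ reduces to zero by these rules. In the reduction of $m_L$, the monomial $\LM(m_L)$ is never produced from another monomial. So it admits an $L$-step. In the same way, $\LM(m_R)$ admits an $R$-step.

Let $m_0=x_1^ix_2^{\max(i,j)}x_3^j$ if $j\geq1$, and let $m_0=x_1^i$ if $j=0$. This word admits both an $L$-step and an $R$-step. Let $\ell_0\in\fa_L$ and $r_0\in\fa_R$ be the corresponding relations, scaled so that $m_0$ has coefficient $1$. The normal words are linearly independent in the free $F$-algebra, so $\ell_0-r_0$ reduces to zero. Thus $\ell_0-r_0=\ell+r$ with $\ell\in\fa_L$ and $r\in\fa_R$, where every word in $\ell$ and $r$ is reached from $m_0$ by a nonempty sequence of steps. Therefore
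$$g:=\ell_0-\ell=r_0+r$$
lies in $S[u]\cap S[v]=S$. So $g\in I_L\cap I_R$, and $\LM(g)=m_0$.

Suppose that $F$ is not admissible. By Proposition~\ref{pp:crit} and Lemma~\ref{lem:princ}, $m_L$ and $m_R$ are then coprime, so that $\LM(m_L)\LM(m_R)$ divides $m_0$. If $j\geq1$, these two monomials are divisible by $x_1^ix_2^j$ and $x_2^ix_3^j$. This is impossible since $i+j>\max(i,j)$. If $j=0$, the first is divisible by $x_1^i=m_0$ and the second is not $1$. This is again impossible.
\end{proof}

We do not determine here which addition theorems are convergent.

\subsection{The Lie algebra case}
\label{ss:lie}

By skew-symmetry, every bilinear operator identity on a Lie algebra has the form $\sum c_{ijk}P^k[P^i(a),P^j(b)]=0$ and so has a symbol. We call $P$ {\bf nondegenerate} if it satisfies no nontrivial linear relation among the brackets $[[P^i(a),P^j(b)],P^k(c)]$.

\begin{theorem}
\label{thm:lie}
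A full symbol is satisfied by a nondegenerate operator on some Lie algebra if and only if it is an addition theorem.
\end{theorem}

\begin{proof}
Let a nondegenerate operator satisfy $F$. It also satisfies $F(y,x,z)$. If these two symbols were not proportional, it would satisfy their resultant in $z$, a nonzero polynomial in $x$ and $y$. This contradicts nondegeneracy. So $F$ is symmetric up to a scalar, and $m_L$ is symmetric in $x_1,x_2$ up to a scalar.

Let $S$ act on trilinear maps, with $x_1,x_2,x_3$ applying $P$ to the arguments and $w$ applying it to the value. Then $m_L$ annihilates $[[a,b],c]$ and $m_R$ annihilates $[a,[b,c]]$. Let $m_R'$ be obtained from $m_R$ by exchanging $x_1$ and $x_2$. By the Jacobi identity, $m_Rm_R'$ annihilates
$$[a,[b,c]]-[b,[a,c]]=[[a,b],c].$$
Nondegeneracy implies that $m_L$ and $m_Rm_R'$ are not coprime in $K[w]$. By the symmetry of $m_L$, it has a common root with $m_R$. So $F$ has a configuration, and it is an addition theorem by Theorem~\ref{thm:main}.

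Conversely, let $F$ be an addition theorem and take the numbers $\lambda_n$ from the proof of Theorem~\ref{thm:main}. On the Lie algebra with basis $e_n$, $n\geq1$, and bracket $[e_m,e_n]=(n-m)e_{m+n}$, the operator $P(e_n)=\lambda_ne_n$ satisfies $F$. If $g\in\CC[x_1,x_2,x_3]$ annihilates $[[a,b],c]$, then $g(\lambda_l,\lambda_m,\lambda_n)=0$ whenever $m\neq l$ and $n\neq l+m$. Since $\lambda_n$ takes infinitely many values, $g=0$.
\end{proof}

\end{document}
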